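\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{\,{\mathrm d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ex}{{\mathcal E}}
\newcommand{\cyl}{{\mathcal C}}

\begin{document}

\title[Excess length of a random matching]{The excess length of a random matching between distinct distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the bias of the empirical Kantorovich distance $W_1$ between two distributions that need not coincide. In dimension $d\ge4$, for every pair of densities on the cube that are bounded above and below, the bias is comparable to the increase in the population transport cost when $|x-y|$ is replaced by $(|x-y|^m+n^{-m/d})^{1/m}$ with $m=2d/(d-1)$. No regularity of the densities or of the optimal potentials is assumed. The formula holds up to a logarithmic factor for $d=3$, and in the plane we obtain two-sided bounds of the same form. All exponents between $1/d$ and $2/d$ occur. For bounded densities with disjoint compact supports and $d\ge6$, the exact rate is $n^{-2/(d-1)}$, which improves the known bound $n^{-2/d}$.
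\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$ be independent samples from two compactly supported laws $\mu$ and $\nu$ on $\R^d$, $d\ge2$, with empirical measures $\mu_n$ and $\nu_n$. The average edge length of the shortest matching between the samples,
\[
W_1(\mu_n,\nu_n)=\min_{\sigma\in S_n}\frac1n\sum_{i\le n}|X_i-Y_{\sigma(i)}|,
\]
is the plug-in estimator of the Kantorovich distance $W_1(\mu,\nu)$. Its standard deviation is $O(n^{-1/2})$ by the Efron--Stein inequality. This paper is about its bias, or excess length,
\[
\Ex_n=\e W_1(\mu_n,\nu_n)-W_1(\mu,\nu)\ge0,
\]
and the way in which the order of $\Ex_n$ depends on the pair $(\mu,\nu)$.

The case $\mu=\nu$ is classical. For the uniform law on the cube, $\Ex_n$ has order $n^{-1/d}$ when $d\ge3$, see~\cite{Dudley,DY}, and $\sqrt{\log n/n}$ when $d=2$, see~\cite{AKT}. The same upper bounds hold for $\mu\ne\nu$ by the triangle inequality, and in the worst case over pairs no estimator improves on them by a power of $n$, see~\cite{NWR}. For the squared distance and other smooth costs the rate for distinct laws is $n^{-2/d}$ when $d\ge5$, see~\cite{Chizat,MNW}, and it adapts to the simpler of the two supports~\cite{HSM}.

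For the distance cost and a given pair of overlapping densities much less is known. Xu~\cite{Xu} recently found the asymptotic expansion of the excess for the squared distance in the plane. For the distance cost he gives two smooth positive densities on the square with $n\Ex_n=O(\log n)$, far below the order for equal laws, and he leaves open how distinct distributions determine the leading order of the excess \cite[\S1.3]{Xu}. We answer the corresponding question up to constants for $d\ge4$, and up to a logarithmic factor for $d=3$. In the plane our answer is partial: it gives the exponent for a family of pairs covering all orders between the two just mentioned, but not for every pair.

\subsection{Case I: overlapping densities}
Suppose that $\mu$ and $\nu$ have densities on $[0,1]^d$ that are bounded above and below. For $d\ge4$ we will prove that
\begin{equation}\label{eq:intro}
\Ex_n\asymp\min_{\pi}\int\big(|x-y|^m+n^{-m/d}\big)^{1/m}\D\pi(x,y)-W_1(\mu,\nu),
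\qquad m=\frac{2d}{d-1},
\end{equation}
where $\pi$ runs over the couplings of $\mu$ and $\nu$, see Theorem~\ref{thm:main}. Thus sampling acts as a surcharge on transport. A particle that stays in place pays $n^{-1/d}$, and a particle that travels a distance of order one pays only $n^{-2/(d-1)}$.

The value of $m$ has a heuristic explanation. The distance cost is additive along a transport ray, so a particle that travels a distance $a$ may look for its partner in a cylinder of length $a$ around the ray. The cylinder contains a sample point once its radius $w$ satisfies $naw^{d-1}\approx1$, and the detour then costs $w^2/a\approx n^{-m/d}a^{1-m}$. The difficulty is that the relevant lengths $a$ cannot be read off from an optimal plan for $W_1(\mu,\nu)$: it may pay to lengthen some journeys in order to reduce the surcharge. Our proof takes the cylinders from the \emph{expectation of a random optimal potential}, which is a deterministic Lipschitz function, and shows that they control the fluctuations of that potential.

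\subsection{Case II: separated supports}
When the supports are separated, the cost is smooth on their product, and the results of Manole and Niles-Weed~\cite{MNW} give the bound $n^{-2/d}$ for $d\ge5$. In this case every particle travels a distance of order one, and~\eqref{eq:intro} points to the faster rate $n^{-2/(d-1)}$. Theorem~\ref{thm:sep} confirms this for $d\ge6$ by a short separate argument.

\section{The main results: variational formulas and rates}
In Case I we put $\Omega=[0,1]^d$ and assume that $\mu,\nu$ have densities $p,q$ on $\Omega$ with
\begin{equation}\label{eq:dens}
\Lambda^{-1}\le p,q\le\Lambda.
\end{equation}
The symbols $\lesssim$ and $\asymp$, and the letters $c,C,n_0$, refer to positive constants depending only on $d$ and $\Lambda$, unless we say otherwise. Integrals with no indicated domain or measure are Lebesgue integrals over $\Omega$.

Let $\Lip$ be the set of $1$-Lipschitz functions on $\Omega$. For $f\in\Lip$ write
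\[
L(f)=W_1(\mu,\nu)-\int f\D(\mu-\nu).
\]
By Kantorovich duality~\cite[Ch.~5]{Villani} the minimum of $L$ is $0$, and we call its minimisers \emph{potentials}. For $m\in[2,4]$ and $t>0$ define
\begin{align*}
\Phi_m(t)&=\min_\pi\int(|x-y|^m+t^m)^{1/m}\D\pi(x,y)-W_1(\mu,\nu),\\
\Psi_m(t)&=\sup_{f\in\Lip}\Big\{t\int(1-|\nabla f|)^{1-1/m}-L(f)\Big\}.
\end{align*}

\subsection{Case I}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $m=2d/(d-1)$. Under~\eqref{eq:dens}, for all $n\ge n_0$,
\[
\Ex_n\asymp\Phi_m(n^{-1/d}).
\]
\end{theorem}

The constants are uniform over~\eqref{eq:dens}, so the densities may depend on $n$. In particular, the theorem describes the transition between equal and distinct laws. The next statement gives a second form of the answer. With it, every coupling yields an upper bound on $\Ex_n$ and every Lipschitz function yields a lower bound.

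\begin{prop}\label{prop:dual}
For $d\ge2$, $m\in[2,4]$ and $t\in(0,1]$ we have $\Phi_m(t)\asymp\Psi_m(t)$.
\end{prop}

\subsection{Case I. Dimensions two and three}
The lower bound in Theorem~\ref{thm:main} holds in every dimension. Our upper bound is weaker for $d\le3$, where fluctuations of the samples on large scales play a greater role.

\begin{theorem}\label{thm:low}
Assume~\eqref{eq:dens}, and let $n\ge n_0$ and $t=n^{-1/d}$. Then
\begin{align*}
\Phi_3(t)&\lesssim\Ex_n\lesssim\min\big\{(\log n)^{3/2}\Phi_3(t),\ \Phi_2(t)\big\}&&\text{if }d=3,\\
\Phi_4(t)&\lesssim\Ex_n\lesssim\Phi_2\big(t\sqrt{\log n}\big)&&\text{if }d=2.
\end{align*}
\end{theorem}

We do not know whether the logarithm is needed for $d=3$.

\subsection{Case I. Consequences}
In this subsection $p$ and $q$ are fixed, and the constants in explicit rates may depend on them. We first identify the pairs for which the rate $n^{-1/d}$ improves.

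\begin{prop}\label{prop:dich}
Let $d\ge3$. If every potential satisfies $|\nabla f|=1$ almost everywhere, then $\Ex_n=o(n^{-1/d})$. Otherwise $\Ex_n\asymp n^{-1/d}$. The first alternative holds whenever $p\ne q$ almost everywhere.
\end{prop}

The formula becomes explicit when the densities vary in one direction.

\begin{prop}\label{prop:1d}
Suppose that $p$ and $q$ depend only on the first coordinate, and let $G(x)=|\int_0^x(p-q)|$ for $x\in[0,1]$. Then, for $m\in[2,4]$ and $t\in(0,1]$, with constants depending only on $d$ and $\Lambda$,
\[
\Phi_m(t)\asymp\int_0^1\min\{t,\,t^mG(x)^{1-m}\}\D x.
\]
\end{prop}

For example, suppose that $G$ has finitely many zeros, and that near each of them it is comparable to a power of the distance to that zero. Let $k\ge1$ be the largest of these powers. The integral has order $t^{1+1/k}$ when $k(m-1)>1$. Therefore
\begin{equation}\label{eq:k}
\Ex_n\asymp n^{-(1+1/k)/d}
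\end{equation}
if $d\ge4$, or if $d=3$ and $k>1$. If $d=2$ and $k>1$, then~\eqref{eq:k} holds up to a factor $\log n$, so the total excess $n\Ex_n$ is $n^{(k-1)/(2k)+o(1)}$. Every real $k\ge1$ occurs: take $p=1$ and let $q-1$ be a small multiple of the derivative of $x^k(1-x)$.

As a second example, take $d\ge4$ and $k=1$, and replace $q$ by $p+\epsilon(q-p)$. Then $\Ex_n\asymp\min\{n^{-1/d},n^{-2/d}/\epsilon\}$ uniformly in $\epsilon\in(0,1]$.

\subsection{Case II}
Here we drop~\eqref{eq:dens}, and the constants depend on $\mu$ and $\nu$.

\begin{theorem}\label{thm:sep}
Let $\mu,\nu$ be probability measures on $\R^d$ with disjoint compact supports. Then, for $n\ge2$,
\[
\e\big|W_1(\mu_n,\nu_n)-W_1(\mu,\nu)\big|\lesssim
\begin{cases}
n^{-1/2},&2\le d\le4,\\
n^{-1/2}\log n,&d=5,\\
n^{-2/(d-1)},&d\ge6.
\end{cases}
\]
If both measures have bounded densities, then $\Ex_n\gtrsim n^{-2/(d-1)}$.
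\end{theorem}

\section{Proofs for Case I}
Fix $m\in[2,4]$ and $t\in(0,1]$, and put
\[
r(a)=t^ma^{1-m},\qquad w(a)=\sqrt{a\,r(a)},\qquad \phi(a)=(a^m+t^m)^{1/m}-a.
\]
The function $\phi$ is decreasing and $1$-Lipschitz, with $\phi\le r$ and $\phi\asymp\min\{t,r\}$. The exponent $m_d=2d/(d-1)$ is singled out by the identity
\begin{equation}\label{eq:vol}
a\,w(a)^{d-1}=t^d\qquad\text{when }m=m_d.
\end{equation}

We extend each $f\in\Lip$ to a $1$-Lipschitz function on $\R^d$ by repeated reflection in the faces of $\Omega$. Write $\delta=1-|\nabla f|$ and define the \emph{slack}
\[
s(x,y)=|x-y|-f(x)+f(y)\ge0,
\]
which is additive along segments. Call $a>0$ \emph{admissible} at $x$ if $s(x+ae,x-ae)\le r(a)$ for some unit vector $e$. Every smaller length is then admissible with the same $e$. The length $t/2$ is always admissible, and admissible lengths are at most $C$ because the oscillation of $f$ is at most $\sqrt d$.

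Let $a(x)\in[t/2,C]$ be the largest admissible length at $x$, let $e(x)$ be a measurable choice of a corresponding direction, and set
\[
h(x)=h_f(x)=r(a(x))\le8t.
\]
The function $a$ is upper semicontinuous. The functions $a,h,\delta$ are invariant under the reflections, so the integral of a nonnegative function of them over $[-C,C]^d$ is at most a constant times its integral over $\Omega$. Finally, let $\cyl(x,\ell,\rho)$ be the closed cylinder with centre $x$, axis $e(x)$, half-length $\ell$ and radius $\rho$.

We will compare each of $\Ex_n$, $\Phi_m(t)$ and $\Psi_m(t)$ with
\[
H(A)=\sup_{f\in\Lip}\Big\{A\int h_f-L(f)\Big\},\qquad A>0.
\]

\subsection{Preparatory results}
It is classical that transport rays do not cross and that their directions are Lipschitz away from their ends, see~\cite{CFM}. The first lemma is a version of these facts for approximate rays.

\begin{lemma}\label{lem:cyl}
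Let $x\in\R^d$, $e=e(x)$ and $0<\ell\le a(x)/4$.
\begin{itemize}
\item[\normalfont(a)] If $z\in\cyl(x,2\ell,\rho)$, then $s(z+\ell e,z-\ell e)\le r(4\ell)+\rho^2/\ell$. In particular, if $\rho=Kw(\ell)$ with $K\ge1$, then $a(z)\ge\ell(2K^2)^{-1/(m-1)}$.
\item[\normalfont(b)] If also $a(x')\ge4\ell$, if $\rho\ge w(\ell)$, and if $\cyl(x,2\ell,\rho)$ meets $\cyl(x',2\ell,\rho)$, then
\[
|e(x)-e(x')|\le3\rho/\ell\qquad\text{and}\qquad x'\in\cyl(x,4\ell+\rho,8\rho).
\]
\item[\normalfont(c)] For all $y,y'\in\R^d$,
\[
h(x)\lesssim s(y,x)+s(x,y')+\phi(|x-y|)+\phi(|x-y'|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The axial distances from $z+\ell e$ to $x+4\ell e$ and from $z-\ell e$ to $x-4\ell e$ are at least $\ell$ and sum to $6\ell$. Each of the two Euclidean distances exceeds the axial one by at most $\rho^2/(2\ell)$. Hence
\[
f(z+\ell e)-f(z-\ell e)\ge8\ell-r(4\ell)-6\ell-\rho^2/\ell.
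\]
For $\rho=Kw(\ell)$ the slack is at most $2K^2r(\ell)=r(\ell(2K^2)^{-1/(m-1)})$, which gives the second claim.

(b) For any point $z$ and unit vectors $e,e'$, pairing $z+\ell e$ with $z-\ell e'$ and $z+\ell e'$ with $z-\ell e$ gives
\begin{equation}\label{eq:cross}
s(z+\ell e,z-\ell e)+s(z+\ell e',z-\ell e')\ge4\ell-2\ell|e+e'|\ge\tfrac12\ell|e-e'|^2.
\end{equation}
Take $z$ in both cylinders and $e'=e(x')$. By (a) the left side is at most $4\rho^2/\ell$, which bounds $|e-e'|$. The second claim follows by writing $x'-x=(z-x)-(z-x')$.

(c) Let $b$ be the smaller of $|x-y|$ and $|x-y'|$, and let $S=s(y,x)+s(x,y')$. If $b<t$, then $\phi(b)\gtrsim t\gtrsim h(x)$. Otherwise let $v,v'$ be the directions of $y-x$ and $x-y'$. By additivity,
\[
b|v+v'|\ge f(x+bv)-f(x-bv')\ge2b-S.
\]
Thus $|v-v'|^2\le4S/b$, and $|bv'-bv/2|\le b/2+b|v-v'|^2/2\le b/2+2S$. It follows that $f(x+bv/2)-f(x-bv/2)\ge b-3S$. Therefore $h(x)\le\max\{3S,r(b/2)\}\lesssim S+\phi(b)$.
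\end{proof}

The next lemma relates $h$ to the gradient of $f$ and to the sublevel sets of the slack. It is deterministic, and we prove it in \S\ref{sec:lip}.

\begin{lemma}\label{lem:lip}
The following statements hold for every $f\in\Lip$.
\begin{itemize}
\item[\normalfont(a)] We have $\int\delta a\lesssim\int h$ and $t\int\delta^{1-1/m}\lesssim\int h$.
\item[\normalfont(b)] There is $\tilde f\in\Lip$ with $|\tilde f-f|\le h$ and $t(1-|\nabla\tilde f|)^{1-1/m}\gtrsim h$ almost everywhere on $\Omega$.
\item[\normalfont(c)] Let $m=m_d$. There is $\eta=\eta(d)>0$ such that, for every $x$, at least one of the sets $\{y:s(x,y)\le\eta h(x)\}$ and $\{y:s(y,x)\le\eta h(x)\}$ has volume at most $Ct^d$.
\end{itemize}
\end{lemma}

The main probabilistic step bounds the correlation of a random Lipschitz function with the sampling noise in terms of its expectation alone. In its last part the smoothed noise is written as the divergence of a vector field, as in the PDE approach to matching of~\cite{CLPS,AST}.

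\begin{lemma}\label{lem:noise}
Let $m=m_d$, $n\ge2$ and $t=n^{-1/d}$. Let $Z_1,\ldots,Z_n$ be i.i.d.\ points of $\Omega$ with density at most $\Lambda$, and let $\epsilon_1,\ldots,\epsilon_n$ be independent fair signs, independent of the points. Let $u$ be a random element of $\Lip$ with $\int u=0$, which may depend on the points and the signs. With $h$ and $\delta$ defined by $f=\e u$,
\[
\e\,\frac1n\sum_{i\le n}\epsilon_iu(Z_i)\lesssim\int h+
\begin{cases}
0,&d\ge4,\\
\min\big\{\sqrt{\log n}\int h,\ t\int\sqrt\delta\big\},&d=3,\\
t\sqrt{\log n}\int\sqrt\delta,&d=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Since $f$ is deterministic, we may replace $u$ by $g=u-f$ on the left. Put $\xi=1-\nabla f\cdot\nabla u\ge0$. Almost everywhere we have $\nabla f=\e\nabla u$, and so
\begin{equation}\label{eq:moments}
\e\xi=1-|\nabla f|^2\le2\delta,\qquad\e|\nabla g|^2\le2\delta.
\end{equation}

\emph{Step 1: a cylinder for each point.}
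All lengths below belong to $\mathcal L=\{2^jt:j\ge-3\}$. Define $b_i\in\mathcal L$ by $4b_i\le a(Z_i)<8b_i$. For $\ell\le b_i$ let $N_i(\ell)$ be the number of indices $j$ such that $a(Z_j)\ge4\ell$ and $\cyl(Z_j,\ell,w(\ell))$ meets $\cyl(Z_i,\ell,w(\ell))$. Let $k_i$ be the least $k\ge0$ for which
\[
2^{-k}b_i\le t\qquad\text{or}\qquad N_i(2^{-k}b_i)\le2^{k/4}.
\]
Set $\ell_i=2^{-k_i}b_i$, $T_i=\cyl(Z_i,\ell_i,w(\ell_i))$ and $T_i'=\cyl(Z_i,\ell_i/2,w(\ell_i))$. These do not depend on the signs, and all the cylinders lie in $B=[-R,R]^d$ for an integer $R=R(d)$.

For $t<\ell\le b_i$, Lemma~\ref{lem:cyl}(b) and~\eqref{eq:vol} show that the points counted by $N_i(\ell)$ lie in a set of volume $C/n$ determined by $Z_i$. So, given $Z_i$, the variable $N_i(\ell)-1$ is binomial with bounded mean. Hence $\p(k_i>k\mid Z_i)\lesssim\exp(-2^{k/4})$, and
\begin{equation}\label{eq:rl}
\e r(\ell_i)\lesssim\e r(b_i)\lesssim\int h.
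\end{equation}

We also claim the deterministic bound
\begin{equation}\label{eq:load}
\sum_{i:\,\ell_i>t}\ell_i1_{T_i}(z)\lesssim a(z),\qquad z\in\R^d.
\end{equation}
For given $b$ and $k$, at most $2^{k/4}$ indices with $(b_i,k_i)=(b,k)$ contribute to this sum. If one does, then $z\in\cyl(Z_i,2b,2^{k/(d-1)}w(b))$, and Lemma~\ref{lem:cyl}(a) gives $b\le2^{1+2k/(d+1)}a(z)$. Summing over $b\in\mathcal L$ bounds the left side of~\eqref{eq:load} by $Ca(z)\sum_k2^{k(1/4+2/(d+1)-1)}$. This series converges for $d\ge2$.

\emph{Step 2: from points to cylinders.}
Let $K_ig$ be the average of $g$ over $T_i'$. If $\ell_i\le t$, then $T_i'$ has diameter at most $Ct$, and $|g(Z_i)-K_ig|\lesssim t\le r(\ell_i)$.

Now let $\ell=\ell_i>t$, and write $w=w(\ell)$ and $e=e(Z_i)$. Let $v$ be any $1$-Lipschitz function. By Fubini's theorem there is a segment $[y^-,y^+]\subset T_i$ with $y^+=y^-+2\ell e$ and
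\[
2\ell-v(y^+)+v(y^-)\lesssim w^{1-d}\int_{T_i}(1-e\cdot\nabla v).
\]
For $z\in T_i'$ we have $|z-y^\pm|\le|e\cdot(z-y^\pm)|+4r(\ell)$, and therefore
\[
v(y^+)-e\cdot y^+-4r(\ell)\le v(z)-e\cdot z\le v(y^-)-e\cdot y^-+4r(\ell).
\]
Thus the oscillation of $v(z)-e\cdot z$ on $T_i'$ is at most $8r(\ell)+Cw^{1-d}\int_{T_i}(1-e\cdot\nabla v)$.

For $v=f$ this is at most $Cr(\ell)$, by Lemma~\ref{lem:cyl}(a). For $v=u$ we use
\[
1-e\cdot\nabla u\le2(1-e\cdot\nabla f)+2\xi.
\]
This is the inequality $|\alpha-\gamma|^2\le2|\alpha-\beta|^2+2|\beta-\gamma|^2$, applied after $\nabla f$ and $\nabla u$ are completed to unit vectors in two extra orthogonal directions. Since $w^{1-d}=n\ell$, we obtain
\[
|g(Z_i)-K_ig|\lesssim r(\ell_i)+n\ell_i\int_{T_i}\xi.
\]
Combining this with~\eqref{eq:moments}--\eqref{eq:load} and Lemma~\ref{lem:lip}(a) gives
\begin{equation}\label{eq:step2}
\e\,\frac1n\sum_{i\le n}|g(Z_i)-K_ig|\lesssim\int h+\int_Ba\,\e\xi\lesssim\int h.
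\end{equation}

\emph{Step 3: cancellation between the cylinders.}
The function $g$ has mean zero on the convex set $B$. Averaging $g(y)-g(y')$ over $y'\in B$ in polar coordinates about $y$ gives
\[
g(y)=\int_B\Gamma(y,z)\cdot\nabla g(z)\D z,\qquad|\Gamma(y,z)|\lesssim|y-z|^{1-d},
\]
with a deterministic kernel $\Gamma$. Let $F_{x,\ell}(z)$ be the average of $\Gamma(y,z)$ over $y\in\cyl(x,\ell/2,w(\ell))$. By the Cauchy--Schwarz inequality, the independence of the signs and~\eqref{eq:moments},
\begin{equation}\label{eq:V}
\e\,\frac1n\sum_{i\le n}\epsilon_iK_ig\le\int_B\sqrt{2V\delta},\qquad
V=\sum_{\ell\in\mathcal L}V_\ell,\qquad
V_\ell(z)=\frac1n\e\big[|F_{Z_1,\ell}(z)|^2;\,\ell_1=\ell\big].
\end{equation}

Fix $\ell\in\mathcal L$ and note that $w=w(\ell)\lesssim\ell$. If $z\notin\cyl(x,2\ell,\ell+2w)$, then $|F_{x,\ell}(z)|\lesssim(\ell+|x-z|)^{1-d}$. If $z$ lies in this cylinder at distance $\rho$ from the axis, integration along the axis and then over the cross-section gives
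\[
|F_{x,\ell}(z)|\lesssim
\begin{cases}
\ell^{-1}(w+\rho)^{2-d},&d\ge3,\\
\ell^{-1}\log\big(2+\ell/(w+\rho)\big),&d=2.
\end{cases}
\]
For $w\le\rho\lesssim\ell$ consider the pairs $(x,z)$ with $a(x)\ge4\ell$ and $z\in\cyl(x,2\ell,\rho)$. For fixed $x$ the possible $z$ have volume at most $C\ell\rho^{d-1}$. By Lemma~\ref{lem:cyl}(b), so do the possible $x$ for fixed $z$.

Let $d\ge3$. Summing over $\rho=2^jw\lesssim\ell$, $j\ge0$, we find that the integral of $n^{-1}|F_{x,\ell}(z)|^2$ in either variable, subject to $a(x)\ge4\ell$, is at most a constant times
\[
\ell w^{d-1}\Big(\ell^{2-d}+\ell^{-1}\sum_\rho\rho^{3-d}\Big)\lesssim v_\ell:=
\begin{cases}
w(\ell)^2,&d\ge4,\\
w(\ell)^2\log(2+\ell/t),&d=3.
\end{cases}
\]
Consequently $\sup V_\ell\lesssim v_\ell$ and $\int_BV_\ell\lesssim v_\ell\,\p(\ell_1=\ell)$.

If $d\ge4$, then $v_\ell$ decreases geometrically along $\mathcal L$. With $\beta=(d+1)/2$, telescoping gives
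\[
\int_BV^\beta\le\beta\sum_\ell\int_BV_\ell\Big(\sum_{\ell'\ge\ell}V_{\ell'}\Big)^{\beta-1}
\lesssim\e\,w(\ell_1)^{d+1}=t^d\,\e r(\ell_1).
\]
Young's inequality with exponents $(d+1)/d$ and $d+1$ reads $\sqrt{V\delta}\le t\delta^{1-1/m}+t^{-d}V^\beta$. By~\eqref{eq:rl} and Lemma~\ref{lem:lip}(a), we conclude that $\int_B\sqrt{V\delta}\lesssim\int h$.

If $d=3$, the same argument applies to $V/\log n$. In addition $V\lesssim\sum_\ell v_\ell\lesssim t^2$, because $w(\ell)^2=t^3/\ell$.

If $d=2$, the points $x$ with $z\in\cyl(x,2\ell,\ell+2w)$ contribute at most $Cn^{-1}\sum_\rho(\rho/\ell)\log^2(2+\ell/\rho)\lesssim1/n$ to $V_\ell(z)$, and there are $O(\log n)$ values of $\ell$. The other points contribute at most $Cn^{-1}\int(t+|x-z|)^{-2}\D x$ to $V(z)$ in total. Hence $V\lesssim t^2\log n$.

In each case~\eqref{eq:step2} and~\eqref{eq:V} give the result.
\end{proof}

\subsection{Proofs of the main results}
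We begin with two comparisons. Let $f_0$ be a potential and $\theta\in(0,1]$. Replacing $f$ by $\theta f+(1-\theta)f_0$ multiplies $L(f)$ by $\theta$ and replaces $\delta$ by a function that is at least $\theta\delta$. The choice $\theta=M^{-m}$ gives
\begin{equation}\label{eq:scale}
\Psi_m(t)\le\Psi_m(Mt)\le M^m\Psi_m(t),\qquad M\ge1,\ t>0.
\end{equation}
Next, the function in Lemma~\ref{lem:lip}(b) satisfies $L(\tilde f)\le L(f)+\Lambda\int h$. Parts (a) and (b) of that lemma therefore yield
\begin{equation}\label{eq:H}
\Psi_m(cAt)\le H(A)\le\Psi_m(C(1+A)t).
\end{equation}
In particular $H(A)\asymp\Psi_m(t)$ for every constant $A$.

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
For $f\in\Lip$ and $x\in\Omega$ put
\[
h^+(x)=\inf_y\{s(y,x)+\phi(|x-y|)\},\qquad h^-(x)=\inf_y\{s(x,y)+\phi(|x-y|)\}.
\]
The infima over $\Omega$ and over $\R^d$ agree, since $b+\phi(b)$ increases with $b$ and folding $\R^d$ onto $\Omega$ does not increase distances. Taking $y=x\pm a(x)e(x)$ gives $h^\pm\le2h$, and Lemma~\ref{lem:cyl}(c) gives $h\lesssim h^++h^-$.

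For every coupling $\pi$,
\begin{align*}
\int(|x-y|^m+t^m)^{1/m}\D\pi-W_1(\mu,\nu)
&=\int\big(s(x,y)+\phi(|x-y|)\big)\D\pi-L(f)\\
&\ge\frac12\int h^-\D\mu+\frac12\int h^+\D\nu-L(f).
\end{align*}
Thus $\Phi_m(t)\ge H(c)$.

Conversely, the cost $(|x-y|^m+t^m)^{1/m}$ is $1$-Lipschitz in $x$. By Kantorovich duality~\cite[Thm~5.10]{Villani} it has an optimal dual pair in which each function is the transform of the other with respect to this cost. The first function is then some $f\in\Lip$, and the second is $h^+-f$. Hence $\Phi_m(t)=\int h^+\D\nu-L(f)\le H(2\Lambda)$. Now apply~\eqref{eq:scale} and~\eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:low}]
Take $m=m_d$ and $t=n^{-1/d}$. By Proposition~\ref{prop:dual} we may work with $\Psi$ in place of $\Phi$.

\emph{Lower bound.} For $f\in\Lip$, the average length of any matching equals its average slack plus $\int f\D(\mu_n-\nu_n)$. The slack of an edge is at least the smallest slack available to either endpoint. Hence
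\begin{equation}\label{eq:nn}
\Ex_n+L(f)\ge\max\Big\{\e\min_js(X_1,Y_j),\ \e\min_is(X_i,Y_1)\Big\}.
\end{equation}
For $n\ge n_0$, each sample misses a given set of volume $C/n$ with probability at least $c$. By Lemma~\ref{lem:lip}(c) and~\eqref{eq:dens}, the sum of the two expectations in~\eqref{eq:nn} is at least $c\int h$. So $\Ex_n\ge H(c)\gtrsim\Psi_m(t)$.

\emph{Upper bound.} Let $u$ range over the compact class $\{u\in\Lip:\int u=0\}$. Introduce independent copies $X_i',Y_i'$ of the samples and independent fair signs $\epsilon_i$. Duality and symmetrisation give
\begin{align*}
\Ex_n&=\e\sup_u\Big\{\int u\D(\mu_n-\mu)-\int u\D(\nu_n-\nu)-L(u)\Big\}\\
&\le\e\sup_u\Big\{\frac1n\sum_{i\le n}\epsilon_i\big(u(X_i)-u(X_i')-u(Y_i)+u(Y_i')\big)-L(u)\Big\}\\
&\le\max_{Z\in\{X,Y\}}\e\sup_u\Big\{\frac4n\sum_{i\le n}\epsilon_iu(Z_i)-L(u)\Big\}.
\end{align*}
Choose a measurable maximiser $u$ in the last expression and put $f=\e u$. Since $L$ is affine, $\e L(u)=L(f)$.

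For $d\ge4$, Lemma~\ref{lem:noise} gives $\Ex_n\le H(C)\lesssim\Psi_m(t)$. For $d=3$ it gives $\Ex_n\le H(C\sqrt{\log n})\lesssim(\log n)^{3/2}\Psi_3(t)$, by~\eqref{eq:scale} and~\eqref{eq:H}. Finally, let $M=1$ if $d=3$ and $M=\sqrt{\log n}$ if $d=2$. Splitting $L(f)$ into two halves, the lemma yields
\[
\Ex_n\le\tfrac12H(C)+\tfrac12\Psi_2(CMt)\lesssim\Psi_2(Mt),
\]
where we used $\Psi_m\le\Psi_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dich}]
With $t=n^{-1/d}$ we have shown that $\Psi_{m_d}(t)\lesssim\Ex_n\lesssim\Psi_2(t)\le t$. If some potential has $|\nabla f|<1$ on a set of positive measure, then $\Psi_{m_d}(t)/t$ is bounded below.

Suppose that there is no such potential. The concave functional $J(f)=\int(1-|\nabla f|)^{1/2}$ is upper semicontinuous on $\Lip$ for uniform convergence, because the gradients then converge weakly in $L^2$. Let $f_t$ attain $\Psi_2(t)$, with $\int f_t=0$. Since $\Psi_2(t)\ge0$ we have $L(f_t)\le t$, so every limit point of $f_t$ as $t\to0$ is a potential. Hence $\Psi_2(t)/t\le J(f_t)\to0$.

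Finally, let $p\ne q$ almost everywhere and let $f$ be a potential. An optimal plan between the mutually singular measures $(\mu-\nu)^+$ and $(\mu-\nu)^-$ is concentrated on pairs $x\ne y$ with $s(x,y)=0$. So almost every point of $\Omega$ is an endpoint of a nontrivial segment on which $f$ has slope one. If $f$ is differentiable there, then $|\nabla f|=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1d}]
Averaging $f$ over the last $d-1$ coordinates preserves $L(f)$. By Jensen's inequality it does not decrease $\int\delta^{1-1/m}$. So we may take $f$ to be a function of the first coordinate. Given $\delta=1-|f'|$, integration by parts shows that the best choice of the sign of $f'$ gives $L(f)=\int_0^1G\delta$. Therefore
\[
\Psi_m(t)=\int_0^1\max_{0\le\delta\le1}\big(t\delta^{1-1/m}-G(x)\delta\big)\D x.
\]
The integrand is comparable to $\min\{t,t^mG(x)^{1-m}\}$, and Proposition~\ref{prop:dual} finishes the proof.
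\end{proof}

\section{Some estimates for Lipschitz functions}\label{sec:lip}
It remains to establish Lemma~\ref{lem:lip}. Its part (b) rests on an inequality along paths. Put $D=h/a=(t/a)^m$, which is lower semicontinuous and at most $16$.

\begin{lemma}\label{lem:path}
If $\gamma$ is a polygonal path of length $|\gamma|$ from $y$ to $x$, then
\[
\int_\gamma D\lesssim|\gamma|-f(y)+f(x)+h(y)+h(x).
\]
\end{lemma}

\begin{proof}
Prolong $\gamma$ by the segment from $y+a(y)e(y)$ to $y$ at the start, and by the segment from $x$ to $x-a(x)e(x)$ at the end. Parametrise the result by arc length on $[\alpha,\beta]$, and keep the name $\gamma$. Let $S$ be the nonnegative measure on $[\alpha,\beta]$ with density $1+(f\circ\gamma)'$. Its total mass is at most the right side of the claimed inequality.

Suppose that $[\tau-\ell,\tau+\ell]\subset[\alpha,\beta]$, and let $\sigma$ be the $S$-measure of this interval. The slacks from $\gamma(\tau-\ell)$ to $\gamma(\tau)$ and from $\gamma(\tau)$ to $\gamma(\tau+\ell)$ are at most $\sigma$, and the two distances are at least $\ell-\sigma$. Since $\phi$ is decreasing and $1$-Lipschitz, Lemma~\ref{lem:cyl}(c) gives $h(\gamma(\tau))\lesssim\sigma+r(\ell)$.

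Write $a_\tau=a(\gamma(\tau))$ and take $\ell=Ka_\tau$ with a large constant $K$. Each time $\tau$ of the original path then satisfies at least one of
\[
\tau-\alpha<Ka_\tau,\qquad\beta-\tau<Ka_\tau,\qquad S[\tau-Ka_\tau,\tau+Ka_\tau]\gtrsim r(a_\tau).
\]
In the first case $D(\gamma(\tau))\le(Kt/(\tau-\alpha))^m$ and $\tau-\alpha\ge a(y)$. These times contribute at most $Ch(y)$ to the integral. Likewise the second case contributes at most $Ch(x)$.

For the third case, call a dyadic interval $I$ of length $|I|\ge t/2$ \emph{heavy} if $S(I)\ge c_0r(|I|)$. If the constant $c_0$ is small enough, each time $\tau$ of the third kind lies within $K|I|$ of a heavy interval with $|I|/2<a_\tau\le|I|$. So these times contribute at most $C\sum_{I\text{ heavy}}r(|I|)$. Every heavy interval contains a minimal heavy interval, and the minimal ones are disjoint. Moreover, the sum of $r(|I'|)$ over all dyadic $I'\supset I$ is at most $2r(|I|)$. Hence
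\[
\sum_{I\text{ heavy}}r(|I|)\le2\sum_{I\text{ minimal}}r(|I|)\le\frac2{c_0}S[\alpha,\beta].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Part (a). The second inequality follows from the first, since $t\delta^{1-1/m}=(\delta a)^{1-1/m}h^{1/m}\le\delta a+h$. For $\ell\in\{2^jt:j\ge-3\}$ put $w=w(\ell)$ and $A_\ell=\{x\in\Omega:4\ell\le a(x)<8\ell\}$. If $w>\ell/8$, then $r(\ell)>\ell/64$, and $\delta a\lesssim h$ on $A_\ell$.

Assume that $w\le\ell/8$. Choose a maximal family of points $x_j\in A_\ell$ whose cylinders $C_j=\cyl(x_j,\ell/4,w)$ are disjoint. For every $x\in A_\ell$ the cylinder $\cyl(x,\ell/4,w)$ meets some $C_j$. Then $|e(x)-e(x_j)|\le3w/\ell$ by Lemma~\ref{lem:cyl}(b), and so $x\in\cyl(x_j,\ell,3w)$. We have $\delta\le1-e(x_j)\cdot\nabla f$, and by Lemma~\ref{lem:cyl}(a) the integral of the latter function over $\cyl(x_j,\ell,3w)$ is at most $Cr(\ell)w^{d-1}$. Therefore
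\begin{equation}\label{eq:cover}
\int_{A_\ell}\delta a\lesssim r(\ell)\sum_j|C_j|.
\end{equation}

We claim that $\ell/2\le a(z)\le4K\ell$ for $z\in C_j$, where $K=65\cdot8^3$. The lower bound is in Lemma~\ref{lem:cyl}(a). If the upper bound fails, Lemma~\ref{lem:cyl}(b) gives $x_j\in\cyl(z,2K\ell,8w)$. Then Lemma~\ref{lem:cyl}(a), applied at $z$ with length $K\ell$, yields
\[
s\big(x_j+K\ell e(z),x_j-K\ell e(z)\big)\le r(4K\ell)+\frac{64w^2}{K\ell}\le\frac{65\,r(\ell)}K\le r(8\ell).
\]
This makes $8\ell$ admissible at $x_j$, contradicting $x_j\in A_\ell$.

By the claim and the reflection invariance of $a$, the right side of~\eqref{eq:cover} is at most a constant times the integral of $h$ over $\{z\in\Omega:\ell/2\le a(z)\le4K\ell\}$. These sets have bounded overlap as $\ell$ varies, and summation gives (a).

Part (b). Take a constant $\epsilon\le1/16$ such that Lemma~\ref{lem:path} holds with constant $1/\epsilon$. For $x\in\Omega$ define
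\[
\tilde f(x)=\sup\Big\{f(y)-h(y)-\int_\gamma(1-\epsilon D)\Big\},
\]
where the supremum runs over $y\in\Omega$ and polygonal paths $\gamma$ in $\Omega$ from $y$ to $x$. The trivial path gives $\tilde f\ge f-h$, and Lemma~\ref{lem:path} gives $\tilde f\le f+h$. Appending a segment to a path shows that
\[
|\tilde f(x)-\tilde f(x')|\le\int_{[x,x']}(1-\epsilon D).
\]
So $\tilde f\in\Lip$, and by lower semicontinuity of $D$ we have $|\nabla\tilde f|\le1-\epsilon D$ wherever $\tilde f$ is differentiable. It remains to note that $tD^{1-1/m}=h$.

Part (c). Write $a,e,h$ for the values at $x$. Take $\eta\le1$ small and $K$ large. If both sets contained a point at distance more than $Ka$ from $x$, Lemma~\ref{lem:cyl}(c) would give $h\lesssim(\eta+K^{1-m})h$, which is false. Replacing $f$ by $-f$ if necessary, we may assume that the first set lies within distance $Ka$ of $x$.

Let $y=x-be'$ be a point of that set, with $|e'|=1$ and $0\le b\le Ka$. Then
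\[
|ae+be'|\ge f(x+ae)-f(y)\ge a+b-2h.
\]
Since $|ae+be'|^2=(a+b)^2-ab|e-e'|^2$, it follows that $ab|e-e'|^2\le4(a+b)h$. Thus $b^2|e-e'|^2\lesssim ah=w(a)^2$, and $y\in\cyl(x,Ka,Cw(a))$. By~\eqref{eq:vol} this cylinder has volume at most $Ct^d$.
\end{proof}

\section{Proofs for Case II}
Let $A$ and $B$ be the supports of $\mu$ and $\nu$. The two subsections prove the two assertions of Theorem~\ref{thm:sep}.

\subsection{The upper bound}
As in~\cite{Chizat,HSM}, we bound the metric entropy of a sufficient class of dual functions. The additional point is that these functions are determined by their values on a hypersurface.

Take the union of the closed cubes of a fine grid that meet a small neighbourhood of $A$, and let $\Sigma$ be its boundary. Then $\Sigma$ is a finite union of $(d-1)$-dimensional faces at positive distance from $A$, and every segment from $A$ to $B$ meets $\Sigma$. For a $1$-Lipschitz function $f$ on $\R^d$ with $f(0)=0$, define for $z\in\Sigma$, $x\in A$ and $y\in B$
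\[
v(z)=\max_{x'\in A}\{f(x')-|x'-z|\},\qquad
v^+(x)=\min_{z\in\Sigma}\{v(z)+|x-z|\},\qquad
v^-(y)=\max_{z\in\Sigma}\{v(z)-|z-y|\}.
\]
Then $v^+\ge f$ on $A$ and $v^-\le f$ on $B$. Taking $z$ on the segment $[x,y]$ gives $v^+(x)-v^-(y)\le|x-y|$. By duality, $W_1(\alpha,\beta)=\sup_v\{\int v^+\D\alpha-\int v^-\D\beta\}$ for all laws $\alpha$ on $A$ and $\beta$ on $B$. Hence
\begin{equation}\label{eq:sep}
|W_1(\mu_n,\nu_n)-W_1(\mu,\nu)|\le\sup_v\Big|\int v^+\D(\mu_n-\mu)\Big|+\sup_v\Big|\int v^-\D(\nu_n-\nu)\Big|.
\end{equation}

Because $\Sigma$ stays away from $A$, the functions $v(z)+C|z|^2$ are convex on each face. They are also uniformly bounded and uniformly Lipschitz. Bronshtein's theorem~\cite{Bronshtein} states that such a class on a $k$-dimensional cube has uniform $\epsilon$-entropy $O(\epsilon^{-k/2})$. The maps $v\mapsto v^\pm$ do not increase uniform distances, so both classes in~\eqref{eq:sep} have entropy $O(\epsilon^{-(d-1)/2})$. Dudley's chaining bound, in the truncated form of~\cite[Thm~16]{LB}, shows that the expectation of the right side of~\eqref{eq:sep} is at most
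\[
C\inf_{0<\eta<1}\Big(\eta+n^{-1/2}\int_\eta^C\epsilon^{-(d-1)/4}\D\epsilon\Big).
\]
The choice $\eta=n^{-2/(d-1)}$ gives the three stated rates.\qed

\subsection{The lower bound}
Let $f$ be a potential, extended to a $1$-Lipschitz function on $\R^d$, let $s$ be its slack, and let $2\ell$ be the distance between $A$ and $B$. Suppose that $x\in A$, $y\in B$ and $s(x,y)\le\eta$. The midpoint $z=(x+y)/2$ and the direction $e$ of $x-y$ then satisfy $s(z+\ell e,z-\ell e)\le\eta$. By~\eqref{eq:cross}, for each $z$ these directions form a set of diameter at most $C\sqrt\eta$.

Since the densities are bounded, integration in the variables $(z,x-y)$ gives $(\mu\otimes\nu)(s\le\eta)\lesssim\eta^{(d-1)/2}$. For $\eta=cn^{-2/(d-1)}$ with small $c$, a union bound yields $\p(\min_js(X_1,Y_j)\le\eta)\le1/2$. Inequality~\eqref{eq:nn} does not use~\eqref{eq:dens}, and it gives $\Ex_n\ge\eta/2$.\qed

\end{document}
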